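# A short proof of accelerated mixing for Metropolis-adjusted kinetic Langevin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberdörster recently proved that Metropolis-adjusted kinetic Langevin with persistent uniforms mixes in $\widetilde O((\kappa^{1/2}+L_H^{1/2}m^{-3/4})d^{1/4})$ gradient evaluations, uniformly over a set of starting points of high probability. We give a short proof of this theorem, including all its logarithmic factors, using only classical tools. There are two main ideas. We compare a leapfrog step with the exact overdamped Langevin diffusion, which yields the hypocoercivity inequality with fourth-order error directly. We then run the entropy argument for the chain conditioned on having small energy errors, so that these errors need only be estimated in equilibrium.

## 1. Introduction

### The theorem

Let $\mu\propto e^{-U}$ on $\mathbb R^d$, where $U\in C^2$, $U(0)=\min U=0$, and
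$$mI\preceq\nabla^2U\preceq LI,\qquad \|\nabla^2U(x)-\nabla^2U(y)\|_F\le L_H|x-y|,\qquad m>0.$$
Put $\kappa=L/m$, $\varphi=N(0,I_d)$, $\hat\mu=\mu\otimes\varphi$, $H(x,v)=U(x)+|v|^2/2$ and $S(x,v)=(x,-v)$. The leapfrog map $\Phi(x,v)=(x^+,v^+)$ with step size $h$ is
$$w=v-\tfrac h2\nabla U(x),\qquad x^+=x+hw,\qquad v^+=w-\tfrac h2\nabla U(x^+).$$
It preserves volume and satisfies $\Phi S\Phi=S$. Its energy error is $\Delta H=H\circ\Phi-H$. The half refresh $O$, with friction $\gamma=2\sqrt m$, replaces $v$ by $e^{-\gamma h/2}v+(1-e^{-\gamma h})^{1/2}\xi$ for a fresh $\xi\sim\varphi$.

An *epoch* of the sampler [8, 2] draws $\omega\sim\mathrm{Unif}(0,1)$ and repeats the following $n$ times.

1. Apply $O$, and call the resulting state $z$.
2. If $\omega<e^{-\Delta H(z)}$, replace $(z,\omega)$ by $(\Phi z,\omega e^{\Delta H(z)})$. Otherwise replace $z$ by $Sz$.
3. Apply $O$.

Let $\Pi$ be the kernel of one epoch. Running $N$ epochs costs $Nn+1$ gradient evaluations.

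The kernel $\Pi$ preserves $\hat\mu$. Indeed, in the variables $(z,y)$ with $y=\omega e^{-H(z)}$, the law $\hat\mu\otimes\mathrm{Unif}(0,1)$ is uniform on $\{0<y<e^{-H(z)}\}$. Step 2 fixes $y$, applies the volume-preserving involution $S\Phi$ on its invariant set $\{y<\min(e^{-H},e^{-H\circ\Phi})\}$, and then applies $S$. So all three steps preserve this law.

**Theorem 1** (Oberdörster [1, Theorem 1]). *Let $\varepsilon,\delta\in(0,\frac12)$, and put*
$$\ell=\log\frac1{\varepsilon\delta},\qquad \Lambda=\log\max\{e,\kappa,L_H/m^{3/2},d,\ell\},\qquad N=\lceil2\log(2/\varepsilon)\rceil .$$
*There are a step size $h$, an epoch length*
$$n\lesssim\Lambda^{9/4}\bigl(\kappa^{1/2}+L_H^{1/2}m^{-3/4}\bigr)(d+\ell)^{1/4}\ell^{1/2},$$
*and a measurable set $D$ with $\hat\mu(D^c)\le\delta$, such that $\mathrm{TV}(\Pi^N(z,\cdot),\hat\mu)\le\varepsilon$ for all $z\in D$.*

Throughout, $\lesssim$ hides universal constants. The maximum defining $\Lambda$ in [1] has the additional entry $L_H$, so our $\Lambda$ is no larger. Section 6 also recovers the warm-start version and the general Dobrushin theorem of [1].

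### Previous work

Lu [5] proved entropy decay at rate $\sqrt m$ for the kinetic Langevin diffusion by adding an optimal-transport corrector to the entropy. Bou-Rabee [2] discretized this argument. For the present sampler he obtained the warm-start cost $\widetilde O(\sqrt{\kappa d}+L_H^{1/2}(d/m)^{3/4})$, with the Hessian Lipschitz only in operator norm. He later proved the analogous bound for randomized HMC [3].

Chen, Gatmiry and Jiang [4] obtained the factor $d^{1/4}$ for Metropolized HMC, without acceleration in $\kappa$. For a different algorithm, the proximal bouncy particle sampler, the warm-start cost $\widetilde O(\sqrt\kappa\,d^{1/4})$ is proved in [7].

To my knowledge, the only existing proof of Theorem 1 is that of [1], which refines and cites many estimates of [2] and [5].

### What is new

The contribution is the proof. We keep Lu's corrector and the general plan of [1, 2]: an unadjusted epoch nearly equilibrates and is usually accepted. We replace the three technical parts.

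* **The leapfrog inequality (Section 3).** The proof in [1] uses the second variation of the Wasserstein distance, Alexandrov Hessians, two entropy bounds inside a leapfrog step, and truncated quadrature errors. We use a known transport inequality, proved below in a few lines, and one Girsanov computation.
* **Localization (Section 4).** We condition on a good path event. This changes the noise by a small *total* relative entropy, which the Lyapunov argument absorbs. It removes the out-of-equilibrium energy-error estimates, the drift and moment bounds, the reflected comparison chain, and the stability estimate for transport maps.
* **Energy errors (Section 5).** Conditioning on the leapfrog midpoint removes the heat-flow and Laplacian moment estimates of [1, Appendix B]. One estimate then serves for both acceptance and entropy decay.

No result of [1]–[7] is assumed.

## 2. Notation and classical tools

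Rescaling $x$ and $h$ by $\sqrt m$ replaces $(m,L,L_H,\gamma)$ by $(1,\kappa,L_H/m^{3/2},2)$. **From now on $m=1$ and $\gamma=2$.** We use three immediate consequences of the assumptions: $U(x)\ge|x|^2/2$, $|\nabla U|^2\le2LU$, and $\operatorname{tr}\nabla^2U$ is $\sqrt d\,L_H$-Lipschitz.

Besides the chain rule, convexity, data processing and Pinsker's inequality for relative entropy, we use the following facts. See [18, 19] for those without a separate reference.

**(T1) Entropy duality.** $\mathrm{KL}(\lambda|\eta)=\sup_f\{\lambda(f)-\log\eta(e^f)\}$, over bounded measurable $f$.

**(T2) Talagrand.** $W_2^2(\lambda,\eta)\le2\mathrm{KL}(\lambda|\eta)$ for $\eta\in\{\mu,\varphi\}$. In particular, the mean of $\lambda$ has squared norm at most $2\mathrm{KL}(\lambda|\varphi)$.

**(T3) Kantorovich duality.** For bounded Lipschitz $\psi$, let $\psi_0=\psi$ and $\psi_t(y)=\inf_x\{\psi(x)+|x-y|^2/(2t)\}$. This function is bounded, is Lipschitz in $(t,y)$, and satisfies $\partial_t\psi_t=-|\nabla\psi_t|^2/2$ almost everywhere. Moreover, $\frac12W_2^2(\lambda,\mu)=\sup_\psi\{\mu(\psi_1)-\lambda(\psi)\}$.

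**(T4) Girsanov and Föllmer** [13]. If $B$ is a Brownian motion on $[0,1]$ and $u$ is an adapted drift, the law of $B+\int_0^\cdot u_t\,dt$ has entropy at most $\frac12\mathbb E\int_0^1|u_t|^2dt$ relative to Wiener measure. If $\mathrm{KL}(\lambda|\varphi)<\infty$, there is such a pair $(B,u)$ with $B_1+\int_0^1u_t\,dt\sim\lambda$ and $\mathbb E\int_0^1|u_t|^2dt=2\mathrm{KL}(\lambda|\varphi)$.

**(T5) Nelson.** For $0<\rho<1$, the operator $K_\rho f(v)=\int f(\rho v+\sqrt{1-\rho^2}\,\xi)\,\varphi(d\xi)$ is a contraction from $L^2(\varphi)$ to $L^{1+\rho^{-2}}(\varphi)$.

**(T6) Maurey–Pisier** [14]. Let $f:\mathbb R^d\to\mathbb R^k$ be locally Lipschitz with derivative of polynomial growth, and let $\Psi$ be convex. For independent $w,w'\sim\varphi$,
$$\mathbb E\Psi\bigl(f(w)-\varphi(f)\bigr)\le\mathbb E\Psi\bigl(\tfrac\pi2Df(w)w'\bigr).$$
In particular, $\|f-\varphi(f)\|_{L^r(\varphi)}\lesssim\sqrt r\,\bigl\|\|Df\|_F\bigr\|_{L^r(\varphi)}$ for $r\ge2$.

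**(T7) Prékopa–Leindler.** If $f_0,f_1,f\ge0$ and $f_0(x)f_1(y)\le f(\frac{x+y}2)^2$ for all $x,y$, then $\int f_0\int f_1\le(\int f)^2$.

For a random point $Z=(x,v)$ with finite entropy relative to $\hat\mu$, write
$$\mathcal X(Z)=\mathrm{KL}(\mathrm{Law}(x)|\mu),\qquad \mathcal V(Z)=\mathbb E\,\mathrm{KL}(\mathrm{Law}(v|x)|\varphi).$$
Then $\mathcal H(Z):=\mathrm{KL}(\mathrm{Law}(Z)|\hat\mu)=\mathcal X(Z)+\mathcal V(Z)$. Let $T$ be the optimal (Brenier) map from $\mathrm{Law}(x)$ to $\mu$. Lu's corrector is
$$\mathcal C(Z)=\mathbb E\,v\cdot(x-T(x)).$$
For any random vector $\xi$, Cauchy–Schwarz and (T2) give
$$|\mathbb E\,\xi\cdot(x-T(x))|\le2\bigl(\mathcal X(Z)\;\mathbb E\,\mathrm{KL}(\mathrm{Law}(\xi|x)|\varphi)\bigr)^{1/2}.\tag{1}$$
In particular, $|\mathcal C|\le2\sqrt{\mathcal X\mathcal V}\le\mathcal H$.

Finally, put
$$\Gamma=1+\log(1+4L),\qquad \mathsf e(x)=h^4\bigl[(L^2+L_H^2)d+\Gamma L^2U(x)\bigr].$$
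In Sections 3 and 4 we assume
$$\Gamma h^2L\le\tfrac14,\tag{2}$$
which implies $h\le\frac12$.

## 3. One leapfrog step

**Proposition 2.** *Suppose $Z=(x,v)$ and $\Phi(Z)=(x^+,v^+)$ have finite entropy. Mark quantities evaluated at $\Phi(Z)$ by $+$. Then*
$$\mathcal C^+-\mathcal C\le h\Bigl[5(\mathcal V+\mathcal V^+)-\tfrac14(\mathcal X+\mathcal X^+)+\tfrac12\mathbb E\bigl(\mathsf e(x)+\mathsf e(x^+)\bigr)\Bigr].$$

Let $P_t$ be the semigroup of the overdamped diffusion
$$dY_t=-\tfrac{h^2}2\nabla U(Y_t)\,dt+h\,dB_t.\tag{3}$$
It is self-adjoint in $L^2(\mu)$, with Dirichlet form $\frac{h^2}2\int|\nabla f|^2d\mu$. We prove Proposition 2 by bounding one relative entropy from below and from above.

The lower bound is a form of the known comparison between the Schrödinger and Wasserstein costs; see [9]. We prove it with the integral maximum principle [10].

**Lemma 3.** *Let $Y\sim\mu$, and let $Q$ be a random probability measure on $\mathbb R^d$, possibly dependent on $Y$. If $\lambda=\mathbb EQ$ has finite second moment, then*
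$$W_2^2(\lambda,\mu)+h^2\mathrm{KL}(\lambda|\mu)\le2h^2\,\mathbb E\,\mathrm{KL}(Q|P_1(Y,\cdot)).$$

*Proof.* Take a bounded Lipschitz $\psi$ and a bounded $f$ with $\mu(e^f)=1$. Set $F_t=P_te^{f/2-\psi/h^2}$. By (T3) and the formula for the Dirichlet form, for almost every $t>0$,
$$\frac d{dt}\int F_t^2e^{2\psi_t/h^2}d\mu=-\int\bigl|h\nabla F_t+h^{-1}F_t\nabla\psi_t\bigr|^2e^{2\psi_t/h^2}d\mu\le0 .$$
Here the weight is bounded and Lipschitz in $(t,y)$, and $t\mapsto F_t\in L^2(\mu)$ is continuous, and $C^1$ for $t>0$. This justifies differentiating and integrating in $t$.

The integral equals $1$ at $t=0$. Jensen's inequality at $t=1$ therefore gives $\mu(\log F_1)\le-\mu(\psi_1)/h^2$. By (T1),
$$\mathbb E\,\mathrm{KL}(Q|P_1(Y,\cdot))\ge\lambda\bigl(f/2-\psi/h^2\bigr)-\mu(\log F_1)\ge\tfrac12\lambda(f)+h^{-2}\bigl(\mu(\psi_1)-\lambda(\psi)\bigr).$$
Take suprema over $f$ and $\psi$. ∎

The upper bound uses the shifted paths familiar from Harnack inequalities [11, 12]. Föllmer's drift accounts for the non-Gaussian velocity.

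**Lemma 4.** *Fix $x,y\in\mathbb R^d$ and put $\chi=x-y$. Let $v$ be a random vector with $K=\mathrm{KL}(\mathrm{Law}(v)|\varphi)<\infty$, and let $Q$ be the law of $x+hv-\frac{h^2}2\nabla U(x)$. Then*
$$2h^2\,\mathrm{KL}(Q|P_1(y,\cdot))\le|\chi|^2+2h\,\chi\cdot\mathbb Ev+h^2\bigl(\tfrac14|\chi|^2+10K+\mathsf e(x)\bigr).$$

*Proof.* Realize $v=B_1+\int_0^1u_t\,dt$ as in (T4), and define
$$\zeta_t=h\int_0^tu_{t'}\,dt'-\tfrac{th^2}2\nabla U(x),\qquad Y_t=y+t\chi+hB_t+\zeta_t .$$
Then $Y_0=y$ and $Y_1\sim Q$. The process $Y$ solves (3) with $B$ replaced by $B+h^{-1}\int_0^\cdot\beta_t\,dt$, where
$$\beta_t=\chi+hu_t+\tfrac{h^2}2\bigl(\nabla U(Y_t)-\nabla U(x)\bigr).$$
Since $\nabla U$ is Lipschitz, the solution of (3) is a deterministic function of the driving path. So (T4) and data processing give
$$2h^2\,\mathrm{KL}(Q|P_1(y,\cdot))\le\mathbb E\int_0^1|\beta_t|^2dt.\tag{4}$$

Put $s=1-t$. Since $Y_t-(x+hB_t)=\zeta_t-s\chi$, we have
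$$\nabla U(Y_t)-\nabla U(x)=J_t(\zeta_t-s\chi)+r_t,\qquad r_t=\nabla U(x+hB_t)-\nabla U(x),$$
where $J_t$ is an average of Hessians, so $0\preceq J_t\preceq LI$. Dropping the index $t$,
$$\frac{|\beta|^2-|\chi|^2-2h\chi\cdot u}{h^2}=-s\,\chi\cdot J\chi+\chi\cdot J\zeta+\chi\cdot r+\bigl|u+\tfrac h2(J\zeta-sJ\chi+r)\bigr|^2 .$$
Let $\theta=1/(4L)$. Young's inequality for the quadratic form $J$, with weight $s+\theta$, gives
$$\chi\cdot J\zeta\le\tfrac s2\,\chi\cdot J\chi+\tfrac18|\chi|^2+\frac{L|\zeta|^2}{2(s+\theta)}.$$
Since $h^2J^2\preceq J/2$, we also have
$$\bigl|u+\tfrac h2(J\zeta-sJ\chi+r)\bigr|^2\le4|u|^2+\tfrac L2|\zeta|^2+\tfrac s2\,\chi\cdot J\chi+h^2|r|^2 .$$
The terms in $\chi\cdot J\chi$ cancel, leaving
$$\frac{|\beta|^2-|\chi|^2-2h\chi\cdot u}{h^2}\le\tfrac18|\chi|^2+\chi\cdot r+4|u|^2+h^2|r|^2+\frac L2\Bigl(1+\frac1{s+\theta}\Bigr)|\zeta|^2.\tag{5}$$

It remains to take expectations. Directly from the definitions,
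$$\mathbb E|r_t|^2\le h^2L^2d,\qquad \mathbb E|\zeta_t|^2\le4h^2K+h^4LU(x).$$
The vector $\mathbb Er_t$ is the gradient in $x$ of
$$\mathbb EU(x+hB_t)-U(x)=\tfrac{h^2}2\int_0^t\mathbb E\operatorname{tr}\nabla^2U(x+hB_{t'})\,dt'.$$
Hence $|\mathbb Er_t|\le\frac12h^2\sqrt d\,L_H$, and so $\chi\cdot\mathbb Er_t\le\frac18|\chi|^2+h^4L_H^2d$. Finally,
$$\mathbb E\int_0^1u_t\,dt=\mathbb Ev,\qquad \mathbb E\int_0^1|u_t|^2dt=2K,\qquad\int_0^1\Bigl(1+\frac1{s+\theta}\Bigr)ds=\Gamma .$$
The expected time integral of the right side of (5) is thus at most $\frac14|\chi|^2+(8+2\Gamma h^2L)K+\mathsf e(x)$. Now use (2) and (4). ∎

*Proof of Proposition 2.* Let $W=W_2(\mathrm{Law}(x),\mu)$, and define $W^+$ likewise. Apply Lemma 3 with $Y=T(x)$ and $Q=\mathrm{Law}(x^+|x)$. Bound its right side by Lemma 4, conditionally on $x$. Since $\mathbb E|x-T(x)|^2=W^2\le2\mathcal X$, we get
$$(W^+)^2+h^2\mathcal X^+\le W^2+2h\,\mathcal C+h^2\bigl(\tfrac12\mathcal X+10\mathcal V+\mathbb E\,\mathsf e(x)\bigr).$$
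Apply the same inequality to $S\Phi(Z)$, whose leapfrog image is $SZ$. The flip $S$ changes the sign of $\mathcal C$ and preserves $W$, $\mathcal X$ and $\mathcal V$. Hence
$$W^2+h^2\mathcal X\le(W^+)^2-2h\,\mathcal C^++h^2\bigl(\tfrac12\mathcal X^++10\mathcal V^++\mathbb E\,\mathsf e(x^+)\bigr).$$
Add the two inequalities and divide by $2h$. ∎

## 4. Entropy decay conditioned on a good event

Two consecutive half refreshes combine into $v\mapsto\rho v+\sigma\xi$, with $\rho=e^{-2h}$ and $\sigma=\sqrt{1-\rho^2}$. After conditioning, $\xi$ will be neither Gaussian nor independent of the state. The next lemma allows for this. In continuous time, Li and Lu [6] similarly allow a control in the velocity.

**Lemma 5.** *Let $Z=(x,v)$ have finite entropy, and let $\xi$ be a random vector with $c=\mathbb E\,\mathrm{KL}(\mathrm{Law}(\xi|Z)|\varphi)<\infty$. Then $Z'=(x,\rho v+\sigma\xi)$ satisfies*
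$$\mathcal V(Z')\le(1-h)\mathcal V(Z)+2c,\qquad \mathcal C(Z')-\mathcal C(Z)\le\tfrac h4\mathcal X(Z)+32\bigl(h\mathcal V(Z)+c\bigr).$$

*Proof.* For the first bound, condition on $x$, and let $c_x$ and $\mathcal V_x$ be the conditional versions of $c$ and $\mathcal V(Z)$. Put $r=1+\rho^{-2}$. For bounded $f$, two applications of (T1), followed by (T5), give
$$\begin{aligned}\mathbb Ef(\rho v+\sigma\xi)&\le2c_x+2\,\mathbb E\log K_\rho(e^{f/2})(v)\\&\le2c_x+\tfrac2r\mathcal V_x+2\log\|K_\rho e^{f/2}\|_{L^r(\varphi)}\le2c_x+\tfrac2r\mathcal V_x+\log\varphi(e^f).\end{aligned}$$
Here $2/r=1-\tanh2h\le1-h$. Take the supremum over $f$ and average over $x$.

For the second bound, the position is unchanged, and so is $T$. Using (1), $1-\rho\le2h$ and $\sigma\le2\sqrt h$,
$$\mathcal C(Z')-\mathcal C(Z)=-(1-\rho)\,\mathcal C(Z)+\sigma\,\mathbb E\,\xi\cdot(x-T(x))\le4\sqrt{h\mathcal X(Z)}\,\bigl(\sqrt{h\mathcal V(Z)}+\sqrt c\bigr).$$
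Apply $4\sqrt{ab}\le a/8+32b$ twice. ∎

Let $\mathbb P_z$ be the law of the *unadjusted* chain started at $z$, in which every proposal is accepted. Write $z_k=(x_k,v_k)$ for the input of its $k$-th leapfrog step. Thus $z_1$ is a half refresh of $z$ with noise $\xi_0$, and
$$z_k^+=\Phi(z_k)=(x_{k+1},v_k^+),\qquad z_{k+1}=(x_{k+1},\rho v_k^++\sigma\xi_k),$$
where $\xi_0,\xi_1,\dots$ are independent with law $\varphi$.

**Proposition 6.** *Let $n\ge2$, $0<\alpha\le\frac12$ and $\bar H\ge1$. Let $A$ be an event with $\mathbb P_z(A)\ge1-\alpha$ on which*
$$H(z_k)\le\bar H\quad(1\le k\le n+1),\qquad\Bigl|\sum_{k=i}^j\Delta H(z_k)\Bigr|\le3\alpha\quad(1\le i\le j\le n).\tag{6}$$
*Put $\mathsf e_*=h^4[(L^2+L_H^2)d+\Gamma L^2\bar H]$. Then*
$$\mathrm{KL}\bigl(\mathrm{Law}(z_n^+|A)\,\big|\,\hat\mu\bigr)\lesssim e^{-nh/640}\bigl(\bar H+d\log\tfrac1h\bigr)+\alpha+\mathsf e_* .$$

*Proof.* Take all laws and expectations under $\mathbb Q=\mathbb P_z(\cdot\,|A)$. Write $\mathcal H_k=\mathcal H(z_k)$ and $\mathcal H_k^+=\mathcal H(z_k^+)$, and similarly for $\mathcal X$, $\mathcal V$ and $\mathcal C$.

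*Cost of conditioning.* Let $c_k=\mathbb E\,\mathrm{KL}(\mathrm{Law}(\xi_k|z_k^+)|\varphi)$. Since $z_k^+$ is a function of $\xi_0,\dots,\xi_{k-1}$, convexity and the chain rule give
$$\sum_{k=1}^nc_k\le\mathrm{KL}(\mathbb Q|\mathbb P_z)=-\log\mathbb P_z(A)\le2\alpha.\tag{7}$$

*Initial entropy.* Under $\mathbb P_z$, the position $x_2$ is Gaussian with covariance $h^2(1-e^{-2h})I\succeq h^3I$. Given $x_2$, the velocity $v_2$ is Gaussian with covariance $\sigma^2I\succeq hI$. Hence the density of $z_2$ under $\mathbb Q$ is at most $2(2\pi h^2)^{-d}$. Since $\int e^{-H}\le(2\pi)^d$,
$$\mathcal H_2\le\log2+2d\log\tfrac1h+\bar H.\tag{8}$$

*Recursion.* Let $2\le k\le n$ and $\epsilon_k=\mathbb E\,\Delta H(z_k)$. Volume preservation gives $\mathcal H_k^+=\mathcal H_k+\epsilon_k$. With (6) and Lemma 5, this shows inductively that all entropies below are finite. Proposition 2 and Lemma 5 yield
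$$\begin{aligned}\mathcal H_{k+1}-\mathcal H_k&\le\epsilon_k-h\mathcal V_k^++2c_k,\\ \mathcal V_{k+1}-\mathcal V_k&\le\mathcal V_k^+-\mathcal V_k+2c_k,\\ \mathcal C_{k+1}-\mathcal C_k&\le h\bigl(5\mathcal V_k+37\mathcal V_k^+-\tfrac14\mathcal X_k+\mathsf e_*\bigr)+32c_k.\end{aligned}$$
Set $\mathcal F_k=\mathcal H_k+\frac h2\mathcal V_k+\frac1{80}\mathcal C_k$. By (1), $\frac12\mathcal H_k\le\mathcal F_k\le2\mathcal H_k$.

Add the three inequalities with weights $1,\frac h2,\frac1{80}$. The coefficients of $\mathcal V_k^+$, $\mathcal V_k$ and $\mathcal X_k$ become $-\frac{3h}{80}$, $-\frac{7h}{16}$ and $-\frac h{320}$. Therefore
$$\mathcal F_{k+1}\le\bigl(1-\tfrac h{640}\bigr)\mathcal F_k+\epsilon_k+4c_k+h\mathsf e_* .$$

Iterate from $k=2$ to $n-1$. The weights $(1-\frac h{640})^{n-1-k}$ increase with $k$ up to $1$. The weighted sum of the $\epsilon_k$ is therefore a convex combination of the sums $\sum_{k=j}^{n-1}\epsilon_k$, and is at most $3\alpha$ by (6). With (7),
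$$\mathcal F_n\le e^{-(n-2)h/640}\mathcal F_2+11\alpha+640\,\mathsf e_* .$$
Conclude using (8) and $\mathcal H_n^+\le2\mathcal F_n+3\alpha$. ∎

## 5. The good event is likely in equilibrium

Following [16, 2], split the energy error into a telescoping part and a remainder:
$$G(x)=\tfrac{h^2}8|\nabla U(x)|^2,\qquad \Delta H=G\circ\Phi-G+R .$$
Put $g=\frac{h^2}8\mu(|\nabla U|)^2$. For $p\ge1$ and $0<\alpha\le\frac12$, define
$$\mathcal G=\bigl\{|G-g|\le\alpha,\ \ |R|\le\alpha/n,\ \ H\le4(d+p)\bigr\},\qquad A=\{z_1,\dots,z_{n+1}\in\mathcal G\}.$$
Refreshes do not move the position, so
$$\sum_{k=i}^j\Delta H(z_k)=G(x_{j+1})-G(x_i)+\sum_{k=i}^jR(z_k).$$
Hence (6) holds on $A$, with $\bar H=4(d+p)$.

**Proposition 7.** *There is a universal $C_0\ge2$ such that $\mathbb P_{\hat\mu}(A^c)\lesssim ne^{-p}$ whenever*
$$C_0\,h^2(L+nhL_H)\,p\sqrt{d+p}\le\alpha.\tag{9}$$

*Proof.* Condition (9) implies $h^2L\sqrt d\le\alpha/(2p)\le\frac14$. Consider the measure $\nu=e^{G-g}\hat\mu$, whose density is proportional to $e^{-(H-G)}$. Steps 1–4 show that $\nu(\mathcal G^c)\lesssim e^{-p}$. Step 5 passes to paths.

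*Step 1: concentration of $G$.* We use Maurey's argument [15]. Convexity and $L$-smoothness give the standard inequality
$$2U\bigl(\tfrac{x+y}2\bigr)\le U(x)+U(y)-\tfrac1{4L}|\nabla U(x)-\nabla U(y)|^2 .$$
Let $f=|\nabla U|$ and $t\in\mathbb R$. Since $t(f(x)-f(y))\le Lt^2+\frac1{4L}|\nabla U(x)-\nabla U(y)|^2$, (T7) gives $\mu(e^{tf})\mu(e^{-tf})\le e^{Lt^2}$. By Jensen's inequality, $\mu(e^{t(f-\mu(f))})\le e^{Lt^2}$, and thus
$$\mu\bigl(|f-\mu(f)|>2\sqrt{Ls}\bigr)\le2e^{-s}.$$
Integration by parts gives $\mu(f)^2\le\mu(f^2)=\mu(\operatorname{tr}\nabla^2U)\le Ld$. Consequently
$$\mu\bigl(|G-g|>s\,h^2L\sqrt d\bigr)\le2e^{-s}\qquad(s\ge1).$$
In particular,
$$\mu(|G-g|>\alpha)\le2e^{-2p},\qquad\mu(e^{2|G-g|})\lesssim1.\tag{10}$$
By Cauchy–Schwarz, $\nu(E)\lesssim\hat\mu(E)^{1/2}$ for every measurable $E$. So $\nu(\mathbb R^{2d})\lesssim1$ and $\nu(|G-g|>\alpha)\lesssim e^{-p}$.

*Step 2: the energy.* Convexity gives $H(z/2)\le H(z)/2$, so $\hat\mu(e^{H/2})\le4^d$. Hence $\hat\mu(H>4(d+p))\le e^{-2p}$, and $\nu(H>4(d+p))\lesssim e^{-p}$.

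*Step 3: conditioning on the midpoint.* Put $a=h/2$, and use the volume-preserving coordinates $w=v-a\nabla U(x)$ and $q=x+aw$. Define
$$b_q(w)=U(q-aw)+aw\cdot\nabla U(q-aw),\qquad\text{so that}\qquad\nabla b_q(w)=-a^2\nabla^2U(q-aw)\,w .$$
Expanding $|v|^2$ and $|v^+|^2$ gives
$$H-G=\tfrac12|w|^2+b_q(w),\qquad(H-G)\circ\Phi=\tfrac12|w|^2+b_q(-w).$$
Thus $R$ equals $R_q(w):=b_q(-w)-b_q(w)$.

Under $\nu$, the conditional law of $w$ given $q$ has density $e^{-b_q}/\varphi(e^{-b_q})$ relative to $\varphi$. By Jensen's inequality this density is at most $e^{-(b_q-\varphi(b_q))}$. Since $|\nabla b_q(w)|\le a^2L|w|$, (T6) gives
$$\varphi\bigl(e^{-2(b_q-\varphi(b_q))}\bigr)\le\varphi\bigl(e^{\pi^2|\nabla b_q|^2/2}\bigr)\le(1-\pi^2a^4L^2)^{-d/2}\le2 .$$
This bound is uniform in $q$, so we need no information about the law of $q$. Conditional Cauchy–Schwarz yields
$$\nu(|R|>\alpha/n)\lesssim\sup_q\varphi(|R_q|>\alpha/n)^{1/2}.\tag{11}$$

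*Step 4: Gaussian moments of $R_q$.* This computation follows [1, Appendix B.3]. The function $R_q$ is odd, and $\nabla R_q=-a^2V$, where
$$V(w)=\bigl[\nabla^2U(q+aw)-\nabla^2U(q-aw)\bigr]w .$$
The weak third derivative of $U$ is a symmetric tensor with $\|\nabla^3U[w]\|_F\le L_H|w|$. Hence $\|DV(w)\|_F\le4aL_H|w|$ almost everywhere. Gaussian integration by parts gives
$$\varphi(V)=a\int\bigl[(\nabla\operatorname{tr}\nabla^2U)(q+aw)+(\nabla\operatorname{tr}\nabla^2U)(q-aw)\bigr]\varphi(dw),$$
so $|\varphi(V)|\le2a\sqrt d\,L_H$. Apply (T6) first to $R_q$ and then to $V$, using $\||w|\|_{L^r(\varphi)}\lesssim\sqrt{d+r}$:
$$\|R_q\|_{L^r(\varphi)}\lesssim a^2\sqrt r\,\|V\|_{L^r(\varphi)}\lesssim h^3L_H\,r\sqrt{d+r}\qquad(r\ge2).$$
For $r=2p$ and $C_0$ large, (9) gives $\|R_q\|_{L^r(\varphi)}\le\alpha/(en)$. Markov's inequality and (11) then give $\nu(|R|>\alpha/n)\lesssim e^{-p}$.

*Step 5: paths.* We use a Jarzynski-type identity [17]; a similar change of measure appears in [4]. Refreshes preserve $\nu$, because $G$ depends only on the position. Volume preservation gives $\nu(e^{-R}\,f\circ\Phi)=\nu(f)$ for every $f\ge0$. By induction on $k$,
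$$\int\mathbb E_z\Bigl[e^{-\sum_{j=1}^{k-1}R(z_j)}f(z_k)\Bigr]\nu(dz)=\nu(f).$$
If $k\le n+1$ is the first index with $z_k\notin\mathcal G$, the exponential factor is at least $e^{-\alpha}$. Taking $f=\mathbf 1_{\mathcal G^c}$ and summing over $k$ gives
$$\int\mathbb P_z(A^c)\,\nu(dz)\le e^\alpha(n+1)\,\nu(\mathcal G^c)\lesssim ne^{-p}.$$
Finally, $\hat\mu\le e^\alpha\nu$ on $\{|G-g|\le\alpha\}$. By (10), the complement of this set has $\hat\mu$-mass at most $2e^{-2p}$. ∎

## 6. Proof of Theorem 1

The following lemma is the general Dobrushin theorem of [1]. As remarked there, Markov's inequality suffices for it.

**Lemma 8.** *Let $P$ be a Markov kernel on a Polish space with invariant law $\eta$. Let $\varepsilon,\delta\in(0,1)$, $c\in(0,1]$ and $N=\lceil c^{-1}\log(2/\varepsilon)\rceil$. Suppose that $\mathrm{TV}(P(z,\cdot),P(z',\cdot))\le1-c$ for all $z,z'$ in a measurable set $D_0$ with $\eta(D_0^c)\le\varepsilon\delta/(4N+1)$. Then there is a measurable $D\subseteq D_0$ with $\eta(D^c)\le\delta$ on which $\mathrm{TV}(P^N(z,\cdot),\eta)\le\varepsilon$.*

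*Proof.* For any law $\lambda$, a maximal coupling of $\lambda$ and $\eta$ shows that
$$\mathrm{TV}(\lambda P,\eta)\le(1-c)\mathrm{TV}(\lambda,\eta)+\lambda(D_0^c)+\eta(D_0^c).$$
Iterating gives $\mathrm{TV}(P^N(z,\cdot),\eta)\le\varepsilon/2+f(z)$, where $f(z)=\sum_{i=0}^{N-1}[P^i(z,D_0^c)+\eta(D_0^c)]$. By invariance, $\eta(f)=2N\eta(D_0^c)$. So $D=D_0\cap\{f\le\varepsilon/2\}$ satisfies $\eta(D^c)\le(1+4N/\varepsilon)\eta(D_0^c)\le\delta$. ∎

**Parameters.** Let $\alpha$ be a small universal constant, fixed below. Let $M\ge4$ be large, depending only on $\alpha$. Set
$$\tau=M\Lambda,\qquad p=M(\ell+\Lambda),\qquad h^{-2}=M(L+\tau L_H)\,p\sqrt{d+p},\qquad n=\lceil\tau/h\rceil .$$
Since $\ell,\Lambda\ge1$, we have $p\le2M\ell\Lambda$. Thus, once $M$ is fixed,
$$n\lesssim\Lambda^{9/4}\bigl(L^{1/2}+L_H^{1/2}\bigr)(d+\ell)^{1/4}\ell^{1/2}.$$
After undoing the rescaling, this is the bound in Theorem 1.

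We have $nh\le2\tau$ and $\Gamma\le4\Lambda\le p$. Therefore, with $\bar H=4(d+p)$,
$$\Gamma h^2L\le\frac1M,\qquad h^2(L+nhL_H)\,p\sqrt{d+p}\le\frac2M,\qquad\mathsf e_*\le\frac5{M^2}.$$
For large $M$, this gives (2), (9) and $\mathsf e_*\le\alpha$.

Each of $L,L_H,d,\ell,\Lambda$ is at most $e^\Lambda$. Hence each of $p,1/h,n,N$ is at most $(Me^\Lambda)^C$. Here and below, $C$ denotes universal constants independent of $M$ and $\alpha$.

**The starting set.** Let $D_0=\{z:\mathbb P_z(A^c)\le\alpha\}$, which is measurable. By Proposition 7 and Markov's inequality,
$$(4N+1)\,\hat\mu(D_0^c)\le\alpha^{-1}(Me^\Lambda)^Ce^{-M\Lambda}e^{-\ell}\le\varepsilon\delta$$
for large $M$, uniformly in $\Lambda\ge1$.

**One epoch.** Fix $z\in D_0$. For large $M$, Proposition 6 gives
$$\mathrm{KL}\bigl(\mathrm{Law}(z_n^+|A)\,\big|\,\hat\mu\bigr)\lesssim(Me^\Lambda)^Ce^{-M\Lambda/640}+\alpha\le2\alpha .$$
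Removing the conditioning costs at most $\alpha$ in total variation. By Pinsker's inequality,
$$\mathrm{TV}(\mathrm{Law}(z_n^+),\hat\mu)\le\alpha+C\sqrt\alpha .$$
The last half refresh preserves $\hat\mu$, so the same bound holds at the end of the unadjusted epoch.

Run the adjusted epoch with the same Gaussian noises and initial uniform $\omega$. If its first $k-1$ proposals are accepted, then the $k$-th is accepted exactly when
$$\omega<\exp\Bigl(-\sum_{j=1}^k\Delta H(z_j)\Bigr).$$
By (6), the adjusted and unadjusted epochs coincide on $A\cap\{\omega<e^{-3\alpha}\}$. This event has probability at least $1-4\alpha$. Hence
$$\mathrm{TV}(\Pi(z,\cdot),\hat\mu)\le5\alpha+C\sqrt\alpha\le\tfrac14\qquad(z\in D_0),$$
where the last inequality fixes $\alpha$.

By the triangle inequality, Lemma 8 applies to $\Pi$ with $c=\frac12$. This proves Theorem 1. ∎

**Warm starts.** Suppose $\beta=\|d\lambda/d\hat\mu\|_{L^r(\hat\mu)}<\infty$ for some $r\in(1,\infty]$, and let $r'$ be the conjugate exponent. Apply Theorem 1 with accuracy $\varepsilon/2$ and $\delta=(\varepsilon/(2\beta))^{r'}$. Hölder's inequality gives $\lambda(D^c)\le\varepsilon/2$, so $\mathrm{TV}(\lambda\Pi^N,\hat\mu)\le\varepsilon$. In this case $\ell\asymp r'\log(\beta/\varepsilon)$, which gives the warm-start bound of [1].
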